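# Discrete symmetry rank in positive curvature: odd dimensions and the 2/3 bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb Z_p^k$ act effectively by isometries on a closed simply connected manifold $M$ of positive sectional curvature, where the prime $p$ is large in terms of $\dim M$. We prove: (1) If $\dim M=2n+1$ and the action is not free, then $k\le n+1$, with equality only if $M$ is homeomorphic to a sphere. (2) If $\dim M=2n\ge 6$ and $k\ge\frac23(n+1)$, then $M$ has the mod $p$ and the rational cohomology ring of $S^{2n}$ or $\mathbb CP^n$. (3) If $\dim M=2n+1\ge7$, some isotropy group is not cyclic, and $k\ge\frac23(n+1)+1$, then $M$ is a mod $p$ and a rational homology sphere. The theorems of Fang and Rong require a circle action in odd dimensions, and rank at least about $3n/4$.

## 0. Introduction

Grove and Searle showed that a torus acting isometrically on a closed positively curved $m$-manifold has rank at most $[\frac{m+1}2]$, and they classified the case of equality ([GS]). For simply connected manifolds with $m\ge10$, Wilking determined the homotopy type when the rank is at least $\frac m4+1$ ([Wi]). Unless stated otherwise, actions in this paper are *effective*.

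Fang and Rong replaced the torus by $\mathbb Z_p^k$, with $p$ large in terms of the dimension ([FR]). For simply connected manifolds of dimension $2n$ they proved that $k\le n$, with equality only for manifolds homeomorphic to $S^{2n}$ or $\mathbb CP^n$. They also determined the homotopy type when $k$ is at least about $3n/4$.

They left two questions open.

- In odd dimensions their theorems need an action of $S^1\times\mathbb Z_p^k$, because the circle supplies a large isotropy group. They asked whether a $\mathbb Z_p^k$-action alone has an isotropy group of rank at least $k-1$ ([FR, Problem 0.1]).
- They raised the question of how far the constant $3/4$ can be moved toward Wilking's $1/2$.

Later classification results treat small primes and assume a fixed point. The case $p=2$ is studied in [KKS], and Ghazawneh extended the $3/4$ theorem to all odd primes (see [AS]). Abdullah and Searle ([AS]) and Abdullah ([Ab]) lowered the constant using error-correcting codes, but their gain appears only when the dimension is large compared with $p$. It is noted in [AS] that no discrete isotropy rank theorem seems to be known in odd dimensions.

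This paper addresses both questions. Throughout, $p(n)$ is a constant depending only on $n$, fixed in Section 1, and **$p\ge p(n)$ is a prime**. Our first result replaces the circle action by the existence of one non-trivial isotropy group.

**Theorem A (Maximal Discrete Rank in odd dimensions).** *Let $M$ be a closed $(2n+1)$-manifold of positive sectional curvature with an isometric $\mathbb Z_p^k$-action that is not free. Then $k\le n+1$. If $k=n+1$, the universal cover of $M$ is homeomorphic to a sphere.*

The round sphere attains the bound. Theorem A contains [FR, Theorem B], since $\mathbb Z_p^{k+1}\subset S^1\times \mathbb Z_p^k$ has an isotropy group of rank at least $k$ ([FR, Lemma 3.1]). It follows from a partial answer to [FR, Problem 0.1].

**Theorem B (Discrete Isotropy Rank in odd dimensions).** *Let $\mathbb Z_p^k$ act isometrically on a closed $(2n+1)$-manifold of positive sectional curvature, and let $r$ be the largest rank of an isotropy group. Then either $r\ge k-1$, or*
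$$(r+1)(k-r+1)\le 2n+1.$$

The next two results lower $3/4$ to $2/3$ for mod $p$ and rational cohomology.

**Theorem C (2/3-maximal Discrete Rank).** *Let $M$ be a closed simply connected $2n$-manifold of positive sectional curvature, $n\ge3$, with an isometric $\mathbb Z_p^k$-action. If $k\ge\frac23(n+1)$, then $M$ has the cohomology ring of $S^{2n}$ or $\mathbb CP^n$, over $\mathbb F_p$ and over $\mathbb Q$. If $k\ge\frac{3n+2}4$, then $M$ is homeomorphic to $S^{2n}$ or homotopy equivalent to $\mathbb CP^n$.*

**Theorem D.** *Let $M$ be a closed simply connected $(2n+1)$-manifold of positive sectional curvature, $n\ge 3$. Suppose that $M$ has an isometric $\mathbb Z_p^{k+1}$-action with a non-cyclic isotropy group, or an isometric $\mathbb Z_p^k$-action with a fixed point. If $k\ge\frac23(n+1)$, then $M$ is a homology sphere over $\mathbb F_p$ and over $\mathbb Q$. If $k\ge\frac{3n+2}4$, then $M$ is homeomorphic to a sphere.*

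The last assertions of these theorems contain Theorems C and D of [FR]. Part of Theorem C persists down to half of the maximal rank. (The sign of the Euler characteristic for such actions was studied in [SW].)

**Theorem E.** *Let $M$ be a closed simply connected $2n$-manifold of positive sectional curvature with an isometric $\mathbb Z_p^k$-action, $k>\frac n2+1$. Then either $\pi_2(M)=0$ and $\chi(M)=2$, or $\pi_2(M)=\mathbb Z$ and $\chi(M)=n+1$. If the odd Betti numbers of $M$ vanish, in particular if $M$ is rationally elliptic, then $M$ has the rational cohomology ring of $S^{2n}$ or $\mathbb CP^n$.*

The rank bound is sharp, since $\mathbb HP^{n/2}$ admits $k=\frac n2+1$. We have not been able to settle the following two problems.

**Problem 0.1.** Show that $\mathbb Z_p^{n+1}$ cannot act freely and isometrically on a closed positively curved $(2n+1)$-manifold. This would remove the non-freeness hypothesis from Theorem A.

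**Problem 0.2.** Does $k>\frac n2+1$ force $M^{2n}$ to be homotopy equivalent to $S^{2n}$ or $\mathbb CP^n$?

*Remark 0.3.* The bound $\frac23(n+1)$ in Theorem C is exactly the limit of arguments that use only the connectedness theorems and a Betti number bound. See Example 4.2.

We now indicate the proofs. Gromov's estimate makes the relevant cohomology groups have dimension less than $p$. Under this condition, the equivariant cohomology of a free $\mathbb Z_p^s$-action on an $f$-manifold comes from cochains of degree at most $f-s$ (Lemma 2.2). If that manifold is a fixed point component of small codimension, Wilking's connectedness theorem then extends its equivariant classes to the ambient manifold. This contradicts the integration formula and gives Theorem B.

For Theorems C and D, induction shows that the non-standard part of $H^*(M)$ is invisible on all fixed point sets. If this part is non-zero, Lemma 2.2 spreads it over at least $k+1$ consecutive degrees. The connectedness theorem confines it to at most $k$.

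The paper is organized as follows. Section 1 collects the results that we use. Section 2 proves Theorems A and B. Section 3 proves Theorem E. Section 4 proves Theorems C and D.

## 1. Preliminaries

Cohomology has coefficients in $\mathbb F_p$ unless indicated, and $G=\mathbb Z_p^k$.

### a. Gromov's estimate and the constant $p(n)$

We need Gromov's theorem in the local form in which it is proved ([Gr], see also [Ch]).

**Theorem 1.1 (Gromov).** *There are constants $b(d,\varepsilon)$ with the following property. Let $X$ be a closed $d$-manifold of non-negative sectional curvature and diameter $1$, and let $A\subset X$. Over any field, $H_*(A)\to H_*(B_\varepsilon(A))$ has rank at most $b(d,\varepsilon)$. In particular, the total Betti number of $X$ is at most $b(d,1)$.*

Indeed, Gromov bounds the rank of $H_*(B_\rho(x))\to H_*(B_{5\rho}(x))$ for all balls, in terms of $d$. His covering lemma then bounds the rank of
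$$H_*\Big(\bigcup_j B_\rho(x_j)\Big)\to H_*\Big(\bigcup_j B_{10^{d+1}\rho}(x_j)\Big)$$
in terms of $d$ and the number of balls. Apply this to a maximal $\rho$-separated subset of $A$, with $\rho=10^{-d-2}\varepsilon$. Its size is bounded by volume comparison.

The next lemma is a simple variant of the diameter ratio theorem of [KW].

**Lemma 1.2.** *For $d\ge2$ there is $\delta(d)>0$ such that $\operatorname{diam}(X/\Gamma)\ge\delta(d)$ whenever a finite abelian group $\Gamma$ acts isometrically on a closed positively curved $d$-manifold $X$ of diameter $1$.*

*Proof.* Otherwise a sequence $(X_i,\Gamma_i)$ converges equivariantly to $(Y,\Gamma_\infty)$, where $Y$ is an Alexandrov space of diameter $1$ and $\Gamma_\infty$ is a closed transitive abelian group of isometries ([FY1]). The group $\Gamma_\infty$ is a compact Lie group ([FY2]), so $Y$ is a torus of positive dimension. For large $i$, $\pi_1(X_i)$ maps onto $\pi_1(Y)$ (see [SoW]). This contradicts Myers' theorem. ∎

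We let $p(n)$ be the least integer greater than $2$ that exceeds
$$2b(d,1)\quad\text{and}\quad b\Big(d,\frac{\delta(d)}{2d+2}\Big)\qquad\text{for all } 2\le d\le 2n+1.$$
It is non-decreasing in $n$.

### b. Equivariant cohomology

Let $t_i\in H^2(BG)$ be the first Chern class of the $i$-th coordinate character, and put $P=\mathbb F_p[t_1,\dots,t_k]$. We identify the linear forms in $P$ with the characters of $G$, and with $H^2(BG;\mathbb Z)$. The $P$-module $H^*(BG)$ is free of rank $2^k$.

In the next two theorems $G$ acts smoothly, not necessarily effectively, on a closed oriented manifold $X$. See [AP], [Br], [Hs].

**Theorem 1.3 (Smith theory).**

*(1.3.1) $\dim H^*(X^G)\le\dim H^*(X)$, and $\chi(X^G)\equiv\chi(X) \bmod p$.*

*(1.3.2) If $X$ is a mod $p$ homology sphere, then $X^G$ is empty or a mod $p$ homology sphere (possibly two points).*

*(1.3.3) Suppose $H^*(X)=\mathbb F_p[x]/(x^{d+1})$, where $x$ comes from $\hat x\in H^2_G(X;\mathbb Z)$. Then each component $F$ of $X^G$ has $H^*(F)=\mathbb F_p[x]/(x^{d_F+1})$ with $2d_F=\dim F$, and $\sum_F(d_F+1)=d+1$. The restrictions of $\hat x$ to points of different components are different characters.*

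**Theorem 1.4 (Localization).** *The $P$-module $H^*_G(X)$ is finitely generated.*

*(1.4.1) Let $\mathfrak p\subset P$ be a prime ideal, and let $K$ be the common kernel of the linear forms in $\mathfrak p$. Then $H_G^*(X)_{\mathfrak p}\cong H^*_G(X^K)_{\mathfrak p}$.*

*(1.4.2) After inverting the non-zero linear forms,*
$$\int_Xu=\sum_{F}\int_F\frac{u|_F}{e(\nu_F)}\qquad (u\in H^*_G(X)),$$
*where $F$ runs over the components of $X^G$. The equivariant Euler class $e(\nu_F)$ is the product $e_F\neq0$ of the normal weights, plus terms of positive degree along $F$.*

### c. Fixed point sets

Let $V$ be a real representation of $\mathbb Z_p^r$ without non-zero fixed vectors. Then
$$V=\bigoplus_K V^K, \tag{1.5}$$
where $K$ runs over the subgroups of index $p$. Each summand has even dimension. If $V$ is faithful, at least $r$ summands are non-zero.

Let $G$ act isometrically on a closed orientable positively curved manifold $M$ of dimension $2n$ or $2n+1$. By Synge's theorem, orientability is automatic in odd dimensions.

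A *stratum* is a component of $M^K$ for a subgroup $K\ne1$. Strata are closed, totally geodesic, orientable and of even codimension. A stratum is *maximal* if it lies in no larger one.

**Lemma 1.6.**

*(1.6.1) Every stratum is $G$-invariant.*

*(1.6.2) The kernel of the $G$-action on a maximal stratum has order $p$.*

*(1.6.3) If $\dim M$ is even, then $M$ and all strata are simply connected and contain $G$-fixed points.*

*Proof.* By (1.3.1) and Theorem 1.1, $M^K$ has fewer than $p$ components. This gives (1.6.1).

Suppose the kernel on a stratum has rank at least $2$. By (1.5), a non-trivial subgroup of the kernel fixes a non-zero normal vector, so the stratum is not maximal.

Finally, (1.6.3) follows from Synge's theorem and [FR, Lemma 2.1]. The latter provides a fixed point on any closed positively curved even-dimensional manifold, once $p$ exceeds the Betti number bound. ∎

### d. Connectedness in positive curvature

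A map is *$j$-connected* if it is bijective on $\pi_i$ for $i<j$ and surjective on $\pi_j$.

**Theorem 1.7 (Frankel [Fra], Wilking [Wi]).** *Let $N_1,N_2$ be closed totally geodesic submanifolds, of dimensions $n_1\le n_2$, in a closed positively curved $m$-manifold $M$.*

*(1.7.1) If $n_1+n_2\ge m$, then $N_1\cap N_2\neq\emptyset$, and $N_1\cap N_2\hookrightarrow N_1$ is $(n_1+n_2-m)$-connected.*

*(1.7.2) $N_i\hookrightarrow M$ is $(2n_i-m+1)$-connected.*

**Lemma 1.8 (Wilking, see [FR, Lemma 4.2]).** *A closed simply connected positively curved manifold of odd dimension that contains a closed totally geodesic submanifold of codimension $2$ is a homotopy sphere.*

The homotopy spheres that occur below are homeomorphic to spheres, by [Sm] in dimensions at least $5$ and by [Ham] in dimension $3$.

## 2. Proofs of Theorems A and B

We begin with the algebra. A *$G$-complex* is a bounded below cochain complex $C$ of $\mathbb F_p[G]$-modules whose total cohomology is finite-dimensional. Its hypercohomology $H^*(G;C)$ is a $P$-module. For the singular cochains of a $G$-space $X$, it equals $H_G^*(X)$.

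Let $\tau_qC\subset C$ be the truncation. It has the cohomology of $C$ in degrees at most $q$, and none above.

**Sublemma 2.1.** *If $V$ is an $\mathbb F_p[G]$-module of dimension less than $p$, then $H^*(G;V)$ is a free $P$-module.*

*Proof.* Let $g_1,\dots,g_k$ be the standard generators, and put $y_i=g_i-1$. Each $y_i$ is nilpotent, so $y_i^{p-1}V=0$.

Compute $H^*(G;V)$ from the tensor product of the periodic resolutions of the cyclic factors. Their differentials are alternately $y_i$ and $y_i^{p-1}$. The resulting cochain complex has a copy of $V$ for each $a\in\mathbb N^k$, and up to a unit $t_i$ acts by raising $a_i$ by $2$. The differentials from odd $a_i$ to even $a_i$ vanish. So the complex is the tensor product of $P$ with its subcomplex indexed by $\{0,1\}^k$. ∎

The next lemma is modelled on the lower bounds for the length of the homology of a finite free $G$-complex, due to Carlsson [Ca] and Allday–Puppe [AP], and on their algebraic forms in [ABI], [ABIM]. Its proof is a version of the ghost lemma from homological algebra.

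**Lemma 2.2.** *Let $C_k\xrightarrow{\phi_k}C_{k-1}\to\cdots\xrightarrow{\phi_1}C_0$ be maps of $G$-complexes, each of rank less than $p$ on every cohomology group. Suppose that $H^*(G;C_k)$ is finite-dimensional and that $H^q(C_k)=0$ for $q>d$. Then the image of $H^*(G;C_k)$ in $H^*(G;C_0)$ is contained in the image of $H^*(G;\tau_{d-k}C_0)$.*

*Proof.* Let $W_i$ be the cellular cochain complex of the unit sphere in $\mathbb C^{L_i}$, on which $G$ acts through its $i$-th coordinate character. The integers $L_i$ are chosen below. Put
$$h_i(C)=H^*(G;C\otimes W_1\otimes\cdots\otimes W_i).$$
There are Gysin sequences, natural in $C$,
$$\cdots\to h_{i-1}(C)\to h_i(C)\xrightarrow{\ \gamma_i\ }h_{i-1}(C)\xrightarrow{\ t_i^{L_i}\ }h_{i-1}(C)\to\cdots .$$
Inductively, each $h_{i-1}(C_k)$ is finite-dimensional. So we can choose $L_1,L_2,\dots$ in turn so that $t_i^{L_i}$ annihilates $h_{i-1}(C_k)$. Then
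$$\gamma_1\cdots\gamma_k:h_k(C_k)\to h_0(C_k)$$
is onto.

On the other hand, let $V$ be a module of dimension less than $p$. By Sublemma 2.1 and induction,
$$h_{i-1}(V)=H^*(G;V)/(t_1^{L_1},\dots,t_{i-1}^{L_{i-1}}),$$
and $t_i$ is injective on this module. Hence $\gamma_i=0$ on $h_i(V)$.

Let $\Phi_q\subset h_i(C)$ denote the image of $h_i(\tau_qC)$. We claim that
$$\psi_i=\gamma_i\phi_{i*}:h_i(C_i)\to h_{i-1}(C_{i-1})$$
maps $\Phi_q$ into $\Phi_{q-1}$.

Take $u\in h_i(\tau_qC_i)$ and put $v=\gamma_i\phi_{i*}u\in h_{i-1}(\tau_qC_{i-1})$. The map $H^q(C_i)\to H^q(C_{i-1})$ factors through its image $V$, and $\gamma_i=0$ on $h_i(V)$. So $v$ maps to zero in $h_{i-1}(H^q(C_{i-1})[-q])$. By the exact triangle
$$\tau_{q-1}C_{i-1}\to\tau_qC_{i-1}\to H^q(C_{i-1})[-q],$$
$v$ comes from $h_{i-1}(\tau_{q-1}C_{i-1})$. This proves the claim.

Now $h_k(C_k)=\Phi_d$, so the image of $\psi_1\cdots\psi_k$ lies in $\Phi_{d-k}$. By naturality this composite equals $(\phi_1\cdots\phi_k)_*\gamma_1\cdots\gamma_k$, and the lemma follows. ∎

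**Corollary 2.3.** *Let $C$ be a $G$-complex with $\dim H^*(C)<p$ and with $H^*(G;C)$ finite-dimensional.*

*(2.3.1) If $H^q(C)=0$ for $q>d$, then $H^*(G;\tau_{d-k}C)\to H^*(G;C)$ is onto.*

*(2.3.2) If $H^*(C)$ is concentrated in $k$ consecutive degrees, then $H^*(C)=0$.*

*Proof.* For (2.3.1), take every $\phi_i$ to be the identity.

In (2.3.2), the truncation in (2.3.1) is acyclic, so $H^*(G;C)=0$. If $q$ were the least degree with $H^q(C)\ne0$, then $H^q(G;C)=H^q(C)^G$ would be non-zero, because $G$ is a $p$-group. ∎

Our first application concerns free actions.

**Lemma 2.4.** *Let $\mathbb Z_p^s$ act freely and isometrically on a closed positively curved manifold $F$ of dimension $f$, where $2\le f\le 2n+1$. Then $s\le f-1$.*

*Proof.* Otherwise $E=\mathbb Z_p^f$ acts freely. Scale $F$ to diameter $1$, and put $\varepsilon=\delta(f)/(2f+2)$. By Lemma 1.2 there are points $y,z$ with $d(Ey,z)\ge\delta(f)$.

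Let $A_j$ be the closed $j\varepsilon$-neighborhood of the orbit $Ey$. Choose $E$-invariant compact smooth domains $U_i$ with
$$A_{2i}\subset U_i\subset A_{2i+1},\qquad 0\le i\le f.$$
Then $B_\varepsilon(U_{i-1})\subset U_i$. By Theorem 1.1, the map $H^*(U_i)\to H^*(U_{i-1})$ has rank less than $p$.

Since $z\notin U_f$, we have $H^q(U_f)=0$ for $q>f-1$. Moreover $H^*_E(U_f)=H^*(U_f/E)$ is finite-dimensional. Lemma 2.2, with $k=f$ and $d=f-1$, shows that $H_E^*(U_f)\to H^*_E(U_0)$ is zero. But this map sends $1$ to $1$. ∎

The next lemma is the main step.

**Lemma 2.5.** *Let $\Gamma=Z\times E$, with $Z=\mathbb Z_p$ and $E=\mathbb Z_p^s$, act isometrically on a closed orientable positively curved manifold $N$ of dimension at most $2n+1$. Let $F$ be a component of $N^Z$ of dimension $f\ge s$ and codimension $c$. Suppose that $E$ acts freely on $F$ and that $\Gamma$ acts freely on $N\setminus F$. Then $c\ge s+1$.*

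*Proof.* Suppose $c\le s$. The group $E$ acts freely on $N$. The quotients $\bar F=F/E\subset\bar N=N/E$ are closed orientable manifolds, and $\bar N^Z=\bar F$.

Let $\omega$ generate $H^f(\bar F)=H^f_E(F)$. By (2.3.1), $\omega$ comes from $H^f(E;\tau_{f-s}C^*(F))$. Since $Z$ acts trivially on $F$, we may inflate along $\Gamma\to E$. Thus the class
$$1\otimes\omega\in H^*(BZ)\otimes H^*(\bar F)=H^*_\Gamma(F)$$
comes from $H^f(\Gamma;\tau_{f-s}C^*(F))$.

By (1.7.2), $F\hookrightarrow N$ is $(f-c+1)$-connected. So it is an isomorphism on cohomology in degrees at most $f-c$. As $f-s\le f-c$, the restriction
$$\tau_{f-s}C^*(N)\to\tau_{f-s}C^*(F)$$
is a quasi-isomorphism of $\Gamma$-complexes. Therefore $1\otimes\omega$ is the restriction of some $u\in H^f_\Gamma(N)=H^f_Z(\bar N)$.

Since $f<\dim\bar N$, we have $\int_{\bar N}u=0$. On the other hand, (1.4.2) for the $Z$-action gives
$$\int_{\bar N}u=\frac{\omega[\bar F]}{e_{\bar F}}\ne0,$$
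a contradiction. ∎

*Proof of Theorem B.* Denote the manifold by $M$. Assume $s=k-r\ge2$.

Let $I$ be any isotropy group of rank $r$, and let $F$ be any component of $M^I$. By (1.6.1) and the maximality of $r$, the group $G/I\cong\mathbb Z_p^s$ acts freely on $F$. The dimension of $F$ is odd, and $F$ is not a circle because $s\ge 2$. Lemma 2.4 gives
$$\dim F\ge s+1. \tag{2.6}$$
This settles the case $r=0$. Assume $r\ge1$, and fix $I$ and $F$.

The normal representation $V$ of $I$ at a point of $F$ is faithful. Let $K\subset I$ be a subgroup of index $p$ with $c=\dim V^K>0$. Let $N$ be the component of $M^K$ containing $F$, so that $F$ has codimension $c$ in $N$. We claim that $c\ge s+1$.

Suppose $c\le s$. Let $z\in N$ have isotropy group $I'\ne K$. Then $I'$ properly contains $K$, so it has rank $r$. The component $F'$ of $M^{I'}$ through $z$ lies in $N$, and $\dim F'>c$ by (2.6). By (1.7.1), applied in $N$, the submanifolds $F$ and $F'$ meet. A common point is fixed by both $I$ and $I'$. The maximality of $r$ gives $I'=I$, and hence $F'=F$.

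Thus $\Gamma=G/K$ acts freely on $N\setminus F$. Apply Lemma 2.5 with $Z=I/K$ and any complement $E$. It gives $c\ge s+1$, a contradiction. This proves the claim.

At least $r$ summands in (1.5) are non-zero. Therefore
$$2n+1=\dim F+\dim V\ge(s+1)+r(s+1)=(r+1)(s+1).\qquad ∎$$

*Proof of Theorem A.* Here $r\ge1$. If $s=k-r\ge2$, then
$$2k=2(r+s)\le (r+1)(s+1)\le 2n+1,$$
because $(r-1)(s-1)\ge0$. So $k\le n$ in this case. If $s\le1$, then $k\le r+1\le n+1$ by (1.5).

Now suppose $k=n+1$. Then $r=n$, and an isotropy group $I\cong\mathbb Z_p^n$ acts faithfully on a tangent space $\mathbb R\oplus\mathbb C^n$. Its $n$ weights form a basis of the character group. So some element of $I$ has a fixed point component of codimension $2$. Apply Lemma 1.8 to a lift of this component to the universal cover. ∎

## 3. Proof of Theorem E

Write $\dim M=m=2n+\eta$ with $\eta\in\{0,1\}$. Call an isometric $G$-action on a closed simply connected positively curved manifold $M$ *admissible* if it has a fixed point and $2k\ge n+3$. Then $3\le k\le n$. Put
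$$\ell=\ell(M)=4k-2n-3+\eta,$$
so that $3\le\ell\le m-3$.

**Lemma 3.1.** *Let $N$ be a maximal stratum of an admissible action, and suppose that $N$ contains a $G$-fixed point.*

*(3.1.1) $\dim N\ge2k-2+\eta$, and $N\hookrightarrow M$ is $\ell$-connected.*

*(3.1.2) If $N$ has codimension at least $4$, the induced $\mathbb Z_p^{k-1}$-action on $N$ is admissible and $\ell(N)\ge\ell$. If $3k\ge2n+2$, the corresponding inequality holds for $N$.*

*(3.1.3) If $N$ has codimension $2$, then $M$ is homotopy equivalent to $S^m$, or to $\mathbb CP^n$ with $m=2n$.*

Part (3.1.3) is a known codimension two lemma (cf. [FR], [KKS], [AS]). We include its proof.

*Proof.* Part (3.1.1) follows from (1.6.2), (1.5) and (1.7.2). In particular $N$ is simply connected. Part (3.1.2) follows because $k$ drops by $1$ while $n$ drops by at least $2$.

For (3.1.3), Lemma 1.8 lets us assume $m=2n$. We use integer coefficients. Let $e\in H^2(M)$ be Poincaré dual to $N$.

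At a fixed point $q\in N$, a subgroup of index $p$ fixes the normal plane of $N$. So some maximal stratum $N'$ through $q$ is transverse to $N$ at $q$. By (1.7.1), $N\cap N'\hookrightarrow N'$ is $(\dim N'-2)$-connected. Hence $N\cap N'$ is a connected transverse intersection, and its class generates $H_{\dim N'-2}(N')$. Dually, $e|_{N'}$ generates $H^2(N')$. Since $N'\hookrightarrow M$ is $3$-connected, $e$ generates $H^2(M)$.

Multiplication by $e$ is the composite
$$H^i(M)\to H^i(N)\cong H_{m-2-i}(N)\to H_{m-2-i}(M)\cong H^{i+2}(M).$$
It is onto for $1\le i\le m-4$, because $N\hookrightarrow M$ is $(m-3)$-connected. So the odd cohomology of $M$ vanishes, and $e^j$ generates $H^{2j}(M)$ for $j<n$.

If $e=0$, then $M$ is a homotopy sphere. Otherwise $H^2(M)\cong\mathbb Z$, and Poincaré duality gives $e^n[M]=\pm1$. Then $M$ has the cohomology ring of $\mathbb CP^n$, and hence its homotopy type. ∎

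**Corollary 3.2.** *For an admissible action, $\pi_2(M)$ is $0$ or $\mathbb Z$, and it is $0$ if $m$ is odd. Moreover $\pi_i(M)=0$ for $3\le i\le\ell$.*

*Proof.* Apply Lemma 3.1 to a maximal stratum through a fixed point, and use induction on $m$. ∎

Suppose that $\pi_2(M)=\mathbb Z$, and let $x$ generate $H^2(M;\mathbb Z)$. The class $x$ is $G$-invariant, $M$ is simply connected, and there is a fixed point. So the Serre spectral sequence lifts $x$ to a class $\hat x\in H^2_G(M;\mathbb Z)$.

Let $F_0,F_1,\dots$ be the components of $M^G$, with $\dim F_j=2n_j$. They are simply connected, so $\hat x|_{F_j}=x+\lambda_j$ for a character $\lambda_j$. The differences $\lambda_i-\lambda_j$ do not depend on the lift.

We now show that the fixed point data are those of a linear action. Wilking [Wi] and Goertsches–Wiemeler [GW] assembled such data from submanifolds in a similar way for torus actions, as did Kennard–Wiemeler–Wilking [KWW].

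**Proposition 3.3.** *Consider an admissible action with $m=2n$. If $\pi_2(M)=0$, then $M^G$ is a mod $p$ homology sphere. If $\pi_2(M)=\mathbb Z$, the following hold for every subgroup $K\subset G$.*

*(3.3.1) $H^*(F_j)=\mathbb F_p[x]/(x^{n_j+1})$ for every $j$.*

*(3.3.2) $F_i$ and $F_j$ lie in the same component of $M^K$ if and only if $\lambda_i=\lambda_j$ on $K$.*

*(3.3.3) Every component $Y$ of $M^K$ satisfies $\sum_{F_j\subset Y}(n_j+1)=\frac12\dim Y+1$.*

*Proof.* We use induction on $n$. If some stratum has codimension $2$, the assertions follow from (3.1.3) and Theorem 1.3.

Otherwise, by (1.6.3) and Lemma 3.1, the proposition holds for every maximal stratum $N$, and $\pi_2(N)\cong\pi_2(M)$. Two maximal strata $N,N'$ satisfy
$$\dim N+\dim N'\ge4k-4\ge m+2.$$
So they meet. Each component of $N\cap N'$ is a stratum of positive dimension, and it contains a fixed point.

*Case 1: $\pi_2(M)=0$.* Let $Y$ be a component of $N\cap N'$. By (1.4.2) with $u=1$, the non-empty set $Y^G$ is not a single point. It is a union of components of $N^G$, and $N^G$ is either connected or two points. Hence $N^G=Y^G$, and likewise $N'^G=Y^G$. Thus $M^G=N^G$ is a mod $p$ homology sphere.

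*Case 2: $\pi_2(M)=\mathbb Z$.* Every stratum lies in a maximal one. This gives (3.3.1), and also (3.3.3) for $K\ne1$.

We next show that any $F_i$ and $F_j$ lie in a common maximal stratum. Choose maximal strata $N\supset F_i$ and $N'\supset F_j$, and choose $F_l\subset N\cap N'$. Since $k\ge3$, the common kernel $K'$ of $\lambda_i-\lambda_l$ and $\lambda_j-\lambda_l$ is non-trivial. By (3.3.2) for $N$ and $N'$, the components $F_i,F_l,F_j$ lie in one component of $M^{K'}$. Hence they lie in one maximal stratum $N''$.

The "if" part of (3.3.2) now follows from the same statement for $N''$. The "only if" part holds because the restriction of $\hat x$ to $BK\times\{y\}$ is locally constant in $y\in M^K$.

It remains to prove (3.3.3) for $K=1$. Let $V$ be the normal representation of $F_0$. For $K$ of index $p$, let $Y_K$ be the component of $M^K$ containing $F_0$. Then
$$\tfrac12\dim V^K=\tfrac12\dim Y_K-n_0=\sum_{j\ne0,\ F_j\subset Y_K}(n_j+1).$$
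By (3.3.2), each $F_j$ with $j\neq0$ has $\lambda_j\ne\lambda_0$, and so lies in exactly one $Y_K$. Summing over $K$ and using (1.5), we get $n-n_0=\sum_{j\ne0}(n_j+1)$. ∎

**Corollary 3.4.** *If the action is admissible and $\pi_2(M)=\mathbb Z$, then $x^n[M]\not\equiv0\bmod p$.*

*Proof.* By (3.3.3), the class
$$u=(\hat x-\lambda_0)^{n_0}\prod_{j\ne0}(\hat x-\lambda_j)^{n_j+1}\in H_G^*(M)$$
has degree $2n$. It vanishes on $F_j$ for $j\ne0$. So (1.4.2) gives
$$x^n[M]=\int_Mu=\frac{x^{n_0}[F_0]}{e_{F_0}}\prod_{j\ne0}(\lambda_0-\lambda_j)^{n_j+1}\ne0.\qquad ∎$$

*Proof of Theorem E.* The action is admissible by (1.6.3). By Corollary 3.2 and Proposition 3.3, $\chi(M^G)$ equals $2$ or $n+1$, according as $\pi_2(M)$ is $0$ or $\mathbb Z$. The numbers $\chi(M)$ and $\chi(M^G)$ are congruent mod $p$ and less than $p/2$ in absolute value. So they are equal.

If the odd Betti numbers vanish, then $\dim H^*(M;\mathbb Q)=\chi(M)$, and Corollary 3.4 determines the ring. A rationally elliptic manifold with $\chi>0$ has no odd Betti numbers ([Hal]). ∎

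## 4. Proofs of Theorems C and D

Both theorems follow from one statement.

**Proposition 4.1.** *Consider an admissible action with $3k\ge2n+2$. If $\pi_2(M)=0$, then $M$ is a mod $p$ homology sphere. If $\pi_2(M)=\mathbb Z$, then $H^*(M)=\mathbb F_p[x]/(x^{n+1})$.*

*Proof.* We use induction on $m$. By Lemma 3.1, we may assume that every maximal stratum containing a fixed point has codimension at least $4$. Such a stratum has the same $\pi_2$ as $M$ and satisfies the proposition.

Fix $q\in M^G$. Put $\sigma=2$ if $\pi_2(M)=0$, and $\sigma=n+1$ otherwise.

*Step 1. For every $K\ne1$, the $H^*(BG)$-module $H_G^*(M^K)$ is free of rank $\sigma$.*

Suppose first that $m$ is even. Each component $Y$ of $M^K$ contains a fixed point, and is a component of $N^K$ for some maximal stratum $N$. By Theorem 1.3, $Y$ is a point, a mod $p$ homology sphere, or a mod $p$ cohomology complex projective space generated by $x$. In each case $\dim H^*(Y)=\dim H^*(Y^G)$. Proposition 3.3 then gives
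$$\dim H^*(M^K)=\dim H^*(M^G)=\sigma.$$

Now suppose that $m$ is odd. Let $N$ be a maximal stratum through $q$. Let $N'$ be any maximal stratum, with kernel $K'$. The non-cyclic group $\mathbb Z_p^{k-1}$ acts effectively on $N'$, so $\dim N'\ge3$. The first alternative of Theorem B for this action gives $\dim N'\ge 2k-3\ge k$, by (1.5). The second alternative also gives $\dim N'\ge k$. Hence
$$\dim N+\dim N'\ge3k-1\ge m,$$
and $N'$ meets $N$.

The set $N^{K'}$ is an odd-dimensional mod $p$ homology sphere, so it is connected. It meets $N'$, hence lies in $N'$, and so $q\in N'$. Thus every maximal stratum contains $q$ and is a mod $p$ homology sphere. By (1.3.2), the same holds for every stratum. So $M^K$ is a connected mod $p$ homology sphere containing $q$.

In both parities, the cohomology of each component of $M^K$ is spanned by restrictions of equivariant classes. These are the powers of $\hat x$, or else $1$ and the equivariant Thom class of a fixed point. The Leray–Hirsch theorem completes Step 1.

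*Step 2. Removing the standard classes.*

Define $u_1,\dots,u_\sigma\in H_G^*(M)$ as follows. If $\pi_2(M)=0$, take $1$ and the equivariant Thom class of $q$. Otherwise take $1,\hat x,\dots,\hat x^n$.

The matrix $(\int_Mu_iu_j)$ vanishes above the antidiagonal for degree reasons. Its antidiagonal entries are non-zero constants (by Corollary 3.4 in the second case). So it is invertible. Consequently
$$\bigoplus_iH^*(BG)\,u_i\to H_G^*(M)$$
is a split injection of $P$-modules, and the images of the $u_i$ in $H^*(M)$ are linearly independent.

The $u_i$ define a morphism
$$\bigoplus_i\mathbb F_p[-\deg u_i]\to C^*(M)$$
in the derived category of $\mathbb F_p[G]$-modules. Let $C$ be its cone. Then
$$H^*(C)=H^*(M)/\langle u_1,\dots,u_\sigma\rangle,\qquad H_G^*(M)\cong H^*(BG)^{\sigma}\oplus H^*(G;C),$$
where the brackets denote the linear span.

Let $\mathfrak p\ne(t_1,\dots,t_k)$ be a prime ideal of $P$. The subgroup $K$ in (1.4.1) is then non-trivial. By Step 1, $H^*_G(M)_{\mathfrak p}$ is free of rank $2^k\sigma$ over $P_{\mathfrak p}$. The first summand already has this rank, so $H^*(G;C)_{\mathfrak p}=0$.

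Thus $H^*(G;C)$ is a finitely generated $P$-module supported at $(t_1,\dots,t_k)$. It is therefore finite-dimensional.

*Step 3. $H^*(C)=0$.*

By Corollary 3.2, the map $M\to K(\pi_2(M),2)$ is $(\ell+1)$-connected. So $H^i(C)=0$ for $i\le\ell$. By Poincaré duality the same holds for $i\ge m-\ell$. The remaining degrees are consecutive. If there are any, their number is
$$m-2\ell-1=6n-8k+5-\eta\le k,$$
since $9k\ge6n+6$. By (2.3.2), $H^*(C)=0$. So the $u_i$ span $H^*(M)$. ∎

*Proof of Theorem C.* For integers $n\ge3$ and $k$, the inequality $3k\ge2n+2$ implies $2k\ge n+3$. So the action is admissible by (1.6.3), and Proposition 4.1 gives the mod $p$ cohomology ring. This ring is concentrated in even degrees, so $H^*(M;\mathbb Z)$ has no $p$-torsion. The rational statement follows.

Now let $4k\ge3n+2$. Then $3k\ge2n+2$ and $\ell\ge n-1$. By Corollary 3.2, $H_i(M;\mathbb Z)$ is torsion free for $i\le n-1$. By Poincaré duality it is torsion free for all $i$. If $\pi_2(M)=0$, it follows that $M$ is a homotopy sphere.

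If $\pi_2(M)=\mathbb Z$, then $M$ has the integral homology groups of $\mathbb CP^n$. Since $\ell$ is odd, $\ell+1\ge2\lceil n/2\rceil$. The map $M\to\mathbb CP^\infty$ is $(\ell+1)$-connected, so $x^j$ generates $H^{2j}(M;\mathbb Z)$ for $j\le\lceil n/2\rceil$. Poincaré duality gives $x^n[M]=\pm1$. Hence $M$ is homotopy equivalent to $\mathbb CP^n$. ∎

*Proof of Theorem D.* Under either rank hypothesis, $3k\ge2n+2$.

Suppose that $\mathbb Z_p^{k+1}$ acts with largest isotropy rank $r\ge2$, and put $s=k+1-r$. If $s\ge2$, then
$$(r+1)(s+1)=3k+(r-2)(s-2)\ge2n+2,$$
contrary to Theorem B. So $r\ge k$.

In both cases of the theorem we therefore have a $\mathbb Z_p^k$-action with a fixed point, and this action is admissible. By Corollary 3.2 and Proposition 4.1, $M$ is a mod $p$ homology sphere, hence a rational one.

If $4k\ge3n+2$, then $\ell\ge n$. So $M$ is $n$-connected, and thus a homotopy sphere. ∎

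We close with the example promised in Remark 0.3.

**Example 4.2.** Let $2k\ge n+3$ and $3k\le2n+1$. Let $T^k$ act linearly and effectively on $S^{2n}\subset\mathbb C^n\oplus\mathbb R$, with any $k$ of the weights linearly independent. Put $a=[\frac{2n-k}2]$. Let $M$ be the equivariant connected sum, along a principal orbit, of $S^{2n}$ and $T^k\times S^a\times S^{2n-k-a}$.

The collapsing map $M\to S^{2n}$ is $a$-connected. The inequality $3k\le 2n+1$ gives $a-1\ge4k-2n-3=\ell$, so $M$ is $\ell$-connected.

For all large $p$, the strata of $\mathbb Z_p^k\subset T^k$ in $M$ are the same as in $S^{2n}$. They are points or spheres of dimension at most $2k-2$. Hence they satisfy all conclusions of Theorem 1.7, and the Betti numbers of $M$ are bounded independently of $p$.

However, the submanifolds $S^a$ and $T^k\times S^{2n-k-a}$ meet transversely in one point, so $H_a(M;\mathbb Q)\neq0$. Since $\pi_2(M)=0$, the manifold $M$ has the rational cohomology of neither $S^{2n}$ nor $\mathbb CP^n$. We do not claim that $M$ admits positive curvature.
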